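\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Screening and many-body localization]
{Many-body localization due to heavy tails in one-dimensional random-field spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite spin-$\frac12$ chain with an arbitrary bounded nearest-neighbor interaction in an i.i.d.\ field $(\xi(x))_{x\in\Z}$ with bounded density. The tails of the field are assumed slightly heavier than is needed for $\log|\xi(0)|$ to have infinite mean. We prove that, almost surely, the time average of each longitudinal spin converges in norm. The limits are commuting, linearly independent conserved quantities with super-exponentially small tails. If the magnetization is conserved, its net flow through a bond stays bounded for all time. For still heavier tails, a quasi-local automorphism diagonalizes the chain. There is no restriction on the energy or the interaction strength, and no hypothesis on level spacings. The Heisenberg interaction is included. The mechanism is the screening effect that Biskup and K\"onig found in the parabolic Anderson model.
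\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main aim}

Biskup and K\"onig \cite{BK01} showed that the one-dimensional parabolic Anderson model changes its behavior when the potential has sufficiently heavy logarithmic tails. A path cannot go around an extreme site, and the price of crossing $n$ sites becomes super-exponential in $n$. Here we apply this screening effect to the existence problem for many-body localization. The basic difficulty there is that $n$ spins have $2^n$ energy levels, any two of which may resonate. A super-exponential price outweighs this number.

For a finite interval $\Lambda\subset\Z$, let $\A_\Lambda$ be the algebra of operators on $\bigotimes_{x\in\Lambda}\C^2$. Elements of $\bigcup_\Lambda\A_\Lambda$ are called local, and $\A$ is their norm closure. We write $\tr$ for the normalized trace, $Z_x$ for the third Pauli matrix at $x$, and $Q_n=[-n,n]\cap\Z$. The Hamiltonian is
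\begin{equation}\label{model}
H_\Lambda=\sum_{x\in\Lambda}\xi(x)Z_x+\sum_{x:\,x,x+1\in\Lambda}\Phi_x .
\end{equation}
The $\Phi_x\in\A_{\{x,x+1\}}$ are arbitrary non-random self-adjoint operators with $\|\Phi_x\|\le J<\infty$. (Random $\Phi_x$ independent of $\xi$ are covered by conditioning.) The field $\xi$ is i.i.d., with probability $\prob$ and expectation $\langle\,\cdot\,\rangle$. Examples are the random-field Heisenberg and XXZ chains, and the Ising chain in longitudinal and transverse fields.

Put $\alpha^\Lambda_t(O)=e^{itH_\Lambda}Oe^{-itH_\Lambda}$, and let $\alpha_t=\lim_{\Lambda\uparrow\Z}\alpha_t^\Lambda$ be the dynamics on $\A$. Its existence is standard, and also follows from \eqref{cone} below. We call $O$ \emph{conserved} if $\alpha_t(O)=O$ for all $t$.

A many-body localized chain is expected to have one quasi-local conserved quantity per site \cite{SPA13,HNO14}. Chandran, Kim, Vidal and Abanin \cite{CKVA15} proposed to obtain these as time averages of the spins. Rigorous results are of four main kinds. Chains that reduce to free fermions are localized \cite{HSS12}. The XXZ chain shows signatures of localization in fixed energy intervals at the bottom of the spectrum, hence at zero energy density \cite{EK26}. At strong disorder, rare non-resonant intervals have been used to obtain subdiffusive transport \cite{DGHP24}. Finally, Imbrie \cite{I16} diagonalized a strongly disordered Ising chain by a quasi-local unitary, assuming an unproved bound on small level spacings called limited level attraction. See \cite{H26,SS26} for recent discussions. To our knowledge, the following questions have been open for every law of the field:
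\begin{itemize}
\item Can an i.i.d.\ field give an interacting chain, such as the Heisenberg chain, one conserved element of $\A$ per site, with no restriction on the energy?
\item Can such a chain be diagonalized quasi-locally without a hypothesis on its level spacings?
\end{itemize}

We answer both questions affirmatively, for every interaction of the form \eqref{model}. The laws we use have very heavy tails. The corresponding questions for bounded, Gaussian or Cauchy fields are not settled here.

\subsection{Our assumptions}

We need one condition on the local regularity of the law and one on its tails. Write $\log^+s=\log(s\vee1)$.

\smallskip
\noindent{\bf Assumption (D).} {\it The law of $\xi(0)$ has a density bounded by $\rho<\infty$.}

\smallskip
\noindent{\bf Assumption (T).} {\it Almost surely, $\frac1n\max_{1\le x\le n}\log^+|\xi(x)|\to\infty$.}

\smallskip
For the second question we use a stronger form of (T).

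\smallskip
\noindent{\bf Assumption (T$'$).} {\it Almost surely, $\frac1n\max_{1\le x\le n}\log^+\log^+|\xi(x)|\to\infty$.}

\begin{remark}
With limes superior in place of the limit, (T) would say exactly that $\langle\log^+|\xi(0)|\rangle=\infty$. Let
\[
p(u)=\prob\bigl(\log|\xi(0)|>u\bigr).
\]
Assumption~(T) forces $(1-p(n))^n\to0$, hence $up(u)\to\infty$. Conversely, the Borel-Cantelli lemma along $n=2^k$ gives (T) as soon as $up(u)/\log\log u\to\infty$. Thus (T) covers the tails $p(u)=u^{-\zeta+o(1)}$ of \cite{BK01} for all $\zeta\in[0,1)$. Likewise, (T$'$) holds for the example $p(u)\sim C(\log u)^{-\theta}$ of \cite{BK01} when $\theta\in(0,1)$.
\end{remark}

\begin{remark}
The field need not be large at a typical site. Every law satisfying (D) is a limit in total variation of laws satisfying (D) and (T$'$).
\end{remark}

\subsection{Main results}

The scale of localization is set by the highest barriers on the two sides of a site. Let
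\begin{equation}\label{M}
\Gamma_b=|\xi(b)|-|\xi(b-1)|-|\xi(b+1)|,\qquad
M_n(x)=\min_{\pm}\,\max_{0<y<n}\log^+\Gamma_{x\pm y},
\end{equation}
and $M_n=M_n(0)$. We denote time averages by
\[
A_T(O)=\frac1T\int_0^T\alpha_t(O)\,dt,\qquad
A^\Lambda_T(O)=\frac1T\int_0^T\alpha^\Lambda_t(O)\,dt,
\]
and put $A^\Lambda_\infty=\lim_{T\to\infty}A_T^\Lambda$. A superscript $n$ stands for $\Lambda=Q_n$.

\begin{theorem}\label{main}
Suppose that Assumptions (D) and (T) hold. Then, almost surely:
\begin{enumerate}
\item[(i)] For each $x\in\Z$ there is $\overline Z_x\in\A$ with $\|A_T(Z_x)-\overline Z_x\|\le T^{-1/2+o(1)}$ as $T\to\infty$.
\item[(ii)] The $\overline Z_x$ are self-adjoint, conserved, pairwise commuting and linearly independent.
\item[(iii)] For each $x$ we have $M_n(x)/n\to\infty$, and there is $\ell_x<\infty$ such that
\begin{equation}\label{tail}
\bigl\|\overline Z_x-A_\infty^{x+Q_n}(Z_x)\bigr\|\le e^{-M_n(x)/4},\qquad n\ge\ell_x.
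\end{equation}
\item[(iv)] If $[\Phi_x,Z_x+Z_{x+1}]=0$ for all $x$, then the spin current $j=i[\Phi_0,Z_1]$ satisfies
\begin{equation}\label{current}
\sup_{t\in\R}\Bigl\|\int_0^t\alpha_s(j)\,ds\Bigr\|<\infty.
\end{equation}
\end{enumerate}
Moreover, $\prob(\ell_x>n)\to0$ as $n\to\infty$, uniformly in $x$ and in the interaction for fixed $J$.
\end{theorem}

By \eqref{tail}, the tails of $\overline Z_x$ decay faster than any exponential. Since all estimates are in operator norm, they apply to every initial state. They also control eigenstates. In a chain that thermalizes, the limits in \eqref{memory} below would vanish.

\begin{cor}\label{cor}
Suppose that Assumptions (D) and (T) hold.
\begin{enumerate}
\item[(i)] Almost surely, for every $x$,
\begin{equation}\label{memory}
\lim_{T\to\infty}\tr\bigl(Z_xA_T(Z_x)\bigr)
=\lim_{n\to\infty}2^{-|Q_n|}\sum_\psi(\psi,Z_x\psi)^2=\tr\bigl(\overline Z_x^2\bigr)>0,
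\end{equation}
where $\psi$ runs over any orthonormal eigenbasis of $H_{Q_n}$.
\item[(ii)] For each $\varepsilon>0$ there is $\gamma>0$, depending only on $\varepsilon$, $J$ and the law of $\xi(0)$, with the following property. If $\|[\Phi_{-1}+\Phi_0,Z_0]\|\le\gamma$, then with probability at least $1-\varepsilon$ we have $|(\psi,Z_0\psi)|\ge1-\varepsilon$ for all $n$ and all normalized eigenvectors $\psi$ of $H_{Q_n}$.
\end{enumerate}
\end{cor}

Part (ii) is the eigenstate statement that \cite{I16} obtains conditionally for bounded fields, though we give no rate in $\gamma$. The next theorem answers the second question.

\begin{theorem}\label{complete}
Suppose that Assumptions (D) and (T$'$) hold. Almost surely there is a $*$-automorphism $\Theta$ of $\A$ such that:
\begin{enumerate}
\item[(i)] The conserved elements of $\A$ form exactly the $C^*$-algebra generated by the operators $\Theta(Z_x)$, $x\in\Z$.
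\item[(ii)] If $O\in\A_{\{x\}}$, $\|O\|\le1$ and $n\ge\ell'_x$, then $\Theta(O)$ and $\Theta^{-1}(O)$ lie within $\exp(-e^n)$ of $\A_{x+Q_n}$. The $\ell'_x$ are tight in the same sense as the $\ell_x$.
\end{enumerate}
In addition, \eqref{current} holds for the energy current $j=i[\Phi_0,\xi(1)Z_1+\Phi_1]$.
\end{theorem}

\begin{remark}
It is known that strong fields slow down propagation. See Gebert, Moon and Nachtergaele \cite{GMN22} and, for random fields with power-law tails, Baldwin \cite{B25}. Proposition~\ref{screen} is an estimate of this known type. Such bounds deteriorate with time and by themselves say nothing about $T=\infty$. Nachtergaele and Reschke \cite{NR21} derived conserved quantities from a propagation bound that is uniform in time. The new step here is to reach infinite time from a bound that is not uniform. For a single particle, the use of high barriers goes back at least to Simon and Spencer \cite{SS89}.
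\end{remark}

Section~\ref{sec2} fixes notation and explains the mechanism. Section~\ref{sec3} proves Theorem~\ref{main} and Corollary~\ref{cor}, and Section~\ref{sec4} proves Theorem~\ref{complete}. The estimate that replaces limited level attraction is Lemma~\ref{concave}.

\section{Definitions and heuristics}\label{sec2}

\subsection{Auxiliary objects}

\subsubsection{Frozen spins}
To \emph{freeze} the site $b$ is to apply the map $O\mapsto\frac12(O+Z_bOZ_b)$ to every term of the Hamiltonian. Let $H_\Lambda^B$ be the result of freezing all sites of $B$. It commutes with $Z_b$ for $b\in B$. It is again of the form \eqref{model}, with the same field and with bond terms $\Phi_x^B$ of norm at most $J$. For $a<b$ let
\begin{equation}\label{K}
K_{a,b}=\sum_{a<x<b}\xi(x)Z_x+\sum_{a\le x<b}\Phi_x^{\{a,b\}}.
\end{equation}
We shall use repeatedly that two local operators commute if both commute with $Z_y$ at every site $y$ common to their supports.

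\subsubsection{Susceptibility}
Let $H$ and $Z$ be Hermitian matrices. Let $\lambda_1<\dots<\lambda_m$ be the distinct eigenvalues of $H$, with spectral projections $P_1,\dots,P_m$. With $\Tr$ the unnormalized trace, put
\begin{equation}
w_{jk}=\Tr(P_jZP_kZ)\ge0,\qquad
\chi(H,Z)=\sum_{j\ne k}\frac{w_{jk}}{|\lambda_j-\lambda_k|}.
\end{equation}
Averaging over $[0,T]$ multiplies the block $P_jZP_k$ by $\varphi(T(\lambda_j-\lambda_k))$, where $\varphi(s)=(e^{is}-1)/(is)$. We have $|\varphi(s)|^2\le2/|s|$, and the Hilbert-Schmidt norm dominates the operator norm. Hence
\begin{equation}\label{avg}
\Bigl\|\frac1T\int_0^Te^{itH}Ze^{-itH}dt-\sum_jP_jZP_j\Bigr\|^2\le\frac{2\chi(H,Z)}T .
\end{equation}

\subsection{Heuristic explanation}

Two time scales compete in the box $Q_n$. The first is the time that the outside needs to influence the origin. In \cite{BK01}, a path pays a factor $1/|\xi(b)|$ for passing an extreme site $b$. The same factor appears here as the amplitude for flipping the spin at $b$, and a spin that does not flip transmits nothing. So the origin is screened until a time of order $e^{M_n}$. The price in \cite{BK01} involves the sum of the variables $\log^+|\xi(x)|$. We keep only its largest term, which loses little for such tails.

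The second scale is the time needed for $A_T^n(Z_0)$ to settle. One would like to bound it by the inverse of the smallest level spacing, for which no exponential bound is known. However, two close levels matter only if $Z_0$ connects them, and then they repel as $\xi(0)$ varies. Repulsion bends the eigenvalue curves, and concavity limits the total bending. As a result the average settles by time $e^{O(n)}$, however small the spacings are.

Under (T) there is therefore a window $e^{O(n)}\ll T\ll e^{M_n}$ in which the average has settled and the boundary is not yet felt. The windows for $n$ and $n+1$ overlap, so the settled values nearly agree and form a Cauchy sequence. As in \cite{BK01}, the argument needs $d=1$, where two sites suffice to enclose the origin.

\section{Proof of Theorem~\ref{main}}\label{sec3}

We first construct the $\overline Z_x$, then prove their independence, and finally treat the current. Corollary~\ref{cor} is proved last. Unless stated otherwise, $C$ denotes a constant depending only on $J$.

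\subsection{Existence and locality}

The construction rests on two propositions, one for each time scale.

\begin{proposition}\label{screen}
Let $a<b$, $\Gamma_a,\Gamma_b>0$ and $[a-1,b+1]\subset\Lambda$. If $O$ is supported strictly between $a$ and $b$, then
\[
\bigl\|\alpha_t^\Lambda(O)-e^{itK_{a,b}}Oe^{-itK_{a,b}}\bigr\|
\le C(1+|t|)\bigl(\Gamma_a^{-1}+\Gamma_b^{-1}\bigr)\|O\|,\qquad t\in\R.
\]
\end{proposition}

\begin{proposition}\label{settle}
Assume (D). Almost surely, $A^n_\infty(Z_x)$ is a function of $H_{Q_n}$ for all $n$ and $x\in Q_n$. For each $n$, outside an event of probability at most $8\rho(2n+1)(16/25)^n$,
\begin{equation}\label{settleeq}
\|A_T^n(Z_x)-A_\infty^n(Z_x)\|\le5^nT^{-1/2},\qquad x\in Q_n,\ T>0.
\end{equation}
\end{proposition}

We first derive their consequences.

\begin{lemma}\label{growth}
Under (T), $M_n/n\to\infty$ almost surely. Under (T$'$), $(\log M_n)/n\to\infty$ almost surely.
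\end{lemma}

\begin{proof}
Choose $L$ with $\prob(|\xi(0)|\le L)>0$. Let $b_1<b_2<\dots$ be the positive multiples $b$ of $3$ with $|\xi(b\pm1)|\le L$. By the law of large numbers, $b_k/k$ has a finite limit. The $b_k$ are determined by the field off $3\Z$, so the $\xi(b_k)$ are i.i.d.\ with the law of $\xi(0)$. Now apply the assumption to this sequence and use $\Gamma_{b_k}\ge|\xi(b_k)|-2L$. The negative half-line is treated in the same way.
\end{proof}

Fix a field with $M_n/n\to\infty$, and let $O$ be local. For large $n$, the sites attaining the two maxima in the definition of $M_n$ lie on either side of the support of $O$. Applying Proposition~\ref{screen} in $\Lambda$ and in $Q_n$ gives
\begin{equation}\label{cone}
\|\alpha^\Lambda_t(O)-\alpha_t^n(O)\|\le C(1+|t|)e^{-M_n}\|O\|,\qquad\Lambda\supset Q_n.
\end{equation}
For $O=Z_0$ this holds as soon as $M_n>0$. In particular $\alpha_t^\Lambda$ converges strongly on $\A$, locally uniformly in $t$, and \eqref{cone} also holds for $\alpha_t$.

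Call a nondecreasing sequence $\kappa_n\ge1$ \emph{moderate} if $\log\kappa_{n+1}=o(M_n)$.

\begin{lemma}\label{patch}
Let $O$ be local with $\|O\|\le1$. Suppose that, for a moderate sequence $\kappa_n$ and all large $n$,
\[
\|A_T^n(O)-A^n_\infty(O)\|\le\kappa_nT^{-1/2},\qquad T\ge1.
\]
Then $\overline O=\lim_nA^n_\infty(O)$ exists and is conserved. Furthermore, $\|\overline O-A_\infty^n(O)\|\le e^{-M_n/4}$ for large $n$, and $\|A_T(O)-\overline O\|\le T^{-1/2+o(1)}$.
\end{lemma}

\begin{proof}
Compare the averages in $Q_n$ and $Q_{n+1}$ at time $T=e^{2M_n/3}$. By \eqref{cone}, for large $n$,
\begin{equation}\label{step}
\|A_\infty^{n+1}(O)-A_\infty^n(O)\|\le(2\kappa_{n+1}+C)e^{-M_n/3}\le2^{-n}e^{-M_n/4}.
\end{equation}
Since $M_n$ is nondecreasing, summation gives the limit and the first bound. As $\alpha_t^n$ fixes $A^n_\infty(O)$, we have $\|\alpha^n_t(\overline O)-\overline O\|\le2e^{-M_n/4}$. Hence $\overline O$ is conserved.

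Given a large $T$, let $n$ be minimal with $M_n\ge2\log T$. Then $\log\kappa_n=o(M_{n-1})=o(\log T)$, and so
\[
\|A_T(O)-\overline O\|\le CTe^{-M_n}+\kappa_nT^{-1/2}+e^{-M_n/4}\le T^{-1/2+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)--(iii), except independence]
By the Borel-Cantelli lemma, \eqref{settleeq} holds for all large $n$. By Lemma~\ref{growth}, the sequence $\kappa_n=5^n$ is moderate. So Lemma~\ref{patch} applies to every $Z_x$, which proves (i) and shows that $\overline Z_x$ is self-adjoint and conserved. The operators $A_\infty^n(Z_x)$ are functions of $H_{Q_n}$, so their limits commute.

Let $\ell_0\ge2$ be minimal such that \eqref{settleeq} and the second inequality in \eqref{step} hold for all $n\ge\ell_0$. That inequality implies $M_n>0$, so \eqref{tail} holds for $x=0$. The failure probabilities of \eqref{settleeq} have a summable bound that does not depend on the interaction, and the other condition involves only $\xi$ and $J$. This gives the uniform tightness. For general $x$, translate the field and the interaction. By (i), the limit does not depend on where the boxes are centered.
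\end{proof}

We now prove the two propositions. The first uses a single Schrieffer-Wolff rotation at each barrier.

\begin{lemma}\label{SW}
Let $B$ be a set of sites $b$ with $b\pm1\in\Lambda$ and $\Gamma_b>0$, and let $\eta=\sum_{b\in B}\Gamma_b^{-1}$. There is a unitary $G\in\A_\Lambda$ with
\[
\|G-1\|\le3J\eta,\qquad\|GH_\Lambda G^*-H_\Lambda^B\|\le24J^2\eta .
\]
Consequently, $\|e^{itH_\Lambda}-e^{itH^B_\Lambda}\|\le C(1+|t|)\eta$.
\end{lemma}

\begin{proof}
Freezing preserves the form \eqref{model}, so we may freeze one site at a time and multiply the unitaries. Let $B=\{b\}$ and $W=H_\Lambda-H^B_\Lambda$. This operator acts on $\{b-1,b,b+1\}$ and has norm at most $2J$. In the joint eigenbasis of the three $Z_y$, its entry $W_{\sigma\sigma'}$ vanishes unless $\sigma_b\ne\sigma'_b$. For such pairs, the energies $e(\sigma)=\sum_{|y-b|\le1}\xi(y)\sigma_y$ differ by at least $2\Gamma_b$. Define
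\[
S_{\sigma\sigma'}=\frac{W_{\sigma\sigma'}}{e(\sigma)-e(\sigma')}
\]
for these pairs, and let the other entries be zero. Then $S^*=-S$ and $[S,\sum_y\xi(y)Z_y]=-W$. The Hilbert-Schmidt norm on $\C^8$ gives $\|S\|\le\sqrt8J/\Gamma_b\le3J/\Gamma_b$.

Let $f(s)=e^{sS}(H^B_\Lambda+sW)e^{-sS}$ for $s\in[0,1]$. In the derivative, the commutator with the field cancels $W$, so
\[
f'(s)=e^{sS}\sum_x\bigl[S,(1-s)\Phi^B_x+s\Phi_x\bigr]e^{-sS}.
\]
At most four bonds meet the support of $S$, whence $\|f'(s)\|\le8J\|S\|$. Thus $G=e^S$ has the required properties. The last claim follows from Duhamel's formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{screen}]
By Lemma~\ref{SW}, we may replace $H_\Lambda$ by $H_\Lambda^{\{a,b\}}$ at the stated cost. The difference $H_\Lambda^{\{a,b\}}-K_{a,b}$ acts trivially on the sites strictly between $a$ and $b$, and it commutes with $Z_a$ and $Z_b$. It therefore commutes with both $K_{a,b}$ and $O$, and drops out of the evolution of $O$.
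\end{proof}

The second proposition follows from a deterministic bound. Integrating the second derivative of a concave function over a random parameter is a familiar device for free energies of disordered systems. We apply it to all partial sums of the spectrum.

\begin{lemma}\label{concave}
Let $H$ and $Z$ be Hermitian $N\times N$ matrices with $\|Z\|\le1$. Then
\[
\int_\R\chi(H+sZ,Z)\,ds\le N^2 .
\]
For almost every $s$, each eigenprojection $P$ of $H+sZ$ satisfies $PZP\in\R P$.
\end{lemma}

\begin{proof}
Off a discrete set of $s$, the distinct eigenvalues $\lambda_1<\dots<\lambda_m$ of $H+sZ$ and their projections $P_j$ are analytic, with locally constant ranks $r_j$ \cite[Chapter~II]{K76}. Differentiating $(H+sZ)P_j=\lambda_jP_j$ and $P_j^2=P_j$ gives
\[
P_jZP_j=\lambda_j'P_j,\qquad
P_j'=\sum_{k\ne j}\frac{P_kZP_j+P_jZP_k}{\lambda_j-\lambda_k}.
\]
The first identity is the last claim of the lemma. It also gives $r_j\lambda_j'=\Tr(ZP_j)$, and hence
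\begin{equation}\label{second}
r_j\lambda''_j=2\sum_{k\ne j}\frac{w_{jk}}{\lambda_j-\lambda_k}.
\end{equation}

Let $F_q(s)$ be the sum of the $q$ lowest eigenvalues, counted with multiplicity. By Ky Fan's principle, $F_q(s)$ is the minimum of $\Tr((H+sZ)P)$ over orthogonal projections $P$ of rank $q$. So $F_q$ is concave and $q$-Lipschitz. Its pointwise second derivative therefore satisfies $-F_q''\ge0$ and $\int(-F_q'')\,ds\le2q$.

Take $q=r_1+\dots+r_l$ with $l<m$, and sum \eqref{second} over $j\le l$. The terms with $k\le l$ cancel in pairs, leaving
\[
-F_q''=2\sum_{j\le l<k}\frac{w_{jk}}{\lambda_k-\lambda_j}.
\]
Every pair $j<k$ occurs for at least one $l$. Hence $\chi(H+sZ,Z)\le\sum_{q=1}^{N-1}(-F_q''(s))$ almost everywhere. The integral of the right-hand side is at most $N(N-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{settle}]
Condition on the field off $x$, and apply Lemma~\ref{concave} with $s=\xi(x)$, $Z=Z_x$ and $N=2^{2n+1}$. It shows that $A^n_\infty(Z_x)=\sum_jP_jZ_xP_j$ is almost surely a function of $H_{Q_n}$, and that
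\begin{equation}\label{meanchi}
\bigl\langle\chi(H_{Q_n},Z_x)\bigr\rangle\le4\rho\,16^n.
\end{equation}
By Markov's inequality, $2\chi(H_{Q_n},Z_x)\le25^n$ for all $x\in Q_n$ outside an event of the stated probability. Now use \eqref{avg}.
\end{proof}

\subsection{Linear independence}

So far we have not excluded that $\overline Z_x=0$. To do so, we use intervals whose end barriers are much higher than everything inside.

\begin{lemma}\label{lucky}
Assume (T). Almost surely, for each integer $k\ge1$ there is a sequence of pairs $(a,b)$ with $a\to-\infty$, $b\to\infty$ and $\Gamma_a,\Gamma_b>0$, along which
\[
(1+\|K_{a,b}\|)^{k}\bigl(\Gamma_a^{-1}+\Gamma_b^{-1}\bigr)^{1/4}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $L=4k+1$. Since $up(u)\to\infty$, there are $u_i\to\infty$ with $p(Lu_i)\ge p(u_i)/L$. Indeed, otherwise $up(u)$ would eventually decrease along the powers of $L$. Let $E_u$ be the event that there are sites $-u\le a<0<b\le u$ with $|\xi(a)|,|\xi(b)|>e^{Lu}$, while $|\xi(y)|\le e^u$ for all other $y\in[a-1,b+1]$. Summing over $a$ and $b$ gives
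\[
\prob(E_u)=(1-p(u))^3\Bigl[\frac{p(Lu)}{p(u)}\bigl(1-(1-p(u))^{\lfloor u\rfloor}\bigr)\Bigr]^2 .
\]
So with probability at least $L^{-2}$, infinitely many $E_{u_i}$ occur. This event is unaffected by changing finitely many values of $\xi$, and hence has probability one. On $E_u$ we have $\|K_{a,b}\|\le2u(e^u+J)$ and $\Gamma_a,\Gamma_b\ge e^{Lu}-2e^u$, which gives the claimed limit. The sites $a$ and $b$ go to infinity because each $\xi(y)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii), independence]
For a Hamiltonian $K$ of the form \eqref{model}, expand around $z=0$:
\begin{equation}\label{series}
\frac{\tr(Z_xe^{zK})}{\tr(e^{zK})}=\sum_{k\ge1}\mu_{x,k}z^k .
\end{equation}
Temporarily multiply each bond term by a variable $s_y$. Then $\mu_{x,k}$ is a homogeneous polynomial of degree $k$ in the fields and the $s_y$. If $s_y=0$, both traces factorize, and the ratio does not depend on the variables that this bond separates from $x$. So every monomial containing one of those variables also contains $s_y$. It follows that $\mu_{x,k}$ depends only on the terms of $K$ supported in $x+Q_k$. In particular, it has the same value for all $K=K_{a,b}$ with $a<x-k$ and $b>x+k$. From now on $\mu_{x,k}$ denotes this value.

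If all $s_y$ vanish, then \eqref{series} equals $\tanh(z\xi(x))$. Hence, as a polynomial in $\xi$, $\mu_{x,k}$ is $t_k\xi(x)^k$ plus terms of lower degree, where the Taylor coefficient $t_k$ of $\tanh$ is nonzero for odd $k$. For $r\ge0$, consider the square matrix
\begin{equation}\label{matrix}
\bigl(\mu_{x,k}\bigr)_{x\in Q_r,\ k=1,3,\dots,4r+1}.
\end{equation}
The top-degree part of its determinant is a nonzero multiple of $\prod_x\xi(x)\prod_{x<y}(\xi(y)^2-\xi(x)^2)$. By (D), the matrix is almost surely invertible for every $r$.

Now suppose that $\sum_{x\in Q_r}c_x\overline Z_x=0$, and let $O=\sum_xc_xZ_x$. By (i), $\|A_T(O)\|\le T^{-1/3}$ for large $T$. Fix $k$, take $(a,b)$ from Lemma~\ref{lucky}, and write $K=K_{a,b}$ and $\eta=\Gamma_a^{-1}+\Gamma_b^{-1}$. The number $\tr(OK^l)$ is unchanged if $O$ is evolved with $K$. Average this evolution up to $T=\eta^{-3/4}$ and use Proposition~\ref{screen} with $\Lambda\uparrow\Z$. This gives
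\[
|\tr(OK^l)|\le\|K\|^l\bigl(T^{-1/3}+CT\eta\|O\|\bigr)=(1+C\|O\|)\|K\|^l\eta^{1/4},\qquad l\ge0.
\]
The $l$-th Taylor coefficient of $1/\tr(e^{zK})$ is bounded by $\|K\|^l$ times a constant depending only on $l$. Therefore
\[
\Bigl|\sum_xc_x\mu_{x,k}\Bigr|\le C'\|K\|^k\eta^{1/4},
\]
with $C'$ independent of $(a,b)$. The right-hand side tends to zero, so $\sum_xc_x\mu_{x,k}=0$ for every $k$. Since \eqref{matrix} is invertible, all $c_x$ vanish.
\end{proof}

\subsection{Currents and eigenstates}

The following variant of Lemma~\ref{patch} serves for both the spin current and the energy current.

\begin{lemma}\label{cob}
Let $j$ be local and let $\kappa_n$ be moderate. Suppose that for all large $n$ there is $X_n\in\A_{Q_n}$ with $i[H_{Q_n},X_n]=j$ and
\[
\|A^n_T(X_n)-A^n_\infty(X_n)\|\le\kappa_nT^{-1/2},\qquad T\ge1.
\]
Then there is $D\in\A$ with $\int_0^t\alpha_s(j)\,ds=D-\alpha_t(D)$ for all $t$. In particular, \eqref{current} holds.
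\end{lemma}

\begin{proof}
Let $D_n=A_\infty^n(X_n)-X_n$. Then
\begin{equation}\label{cobn}
\int_0^t\alpha_s^n(j)\,ds=\alpha_t^n(X_n)-X_n=D_n-\alpha_t^n(D_n).
\end{equation}
The average of \eqref{cobn} over $t\in[0,T]$ is within $\kappa_nT^{-1/2}$ of $D_n$. Applying \eqref{cone} to $j$, we obtain
\[
\|D_{n+1}-D_n\|\le2\kappa_{n+1}T^{-1/2}+CT^2e^{-M_n}\|j\|.
\]
For $T=e^{2M_n/5}$ this is at most $e^{-M_n/5+o(M_n)}$, which is summable. Let $D=\lim D_n$ and pass to the limit in \eqref{cobn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Take $X_n=Z_1+\dots+Z_n$. Every term of $H_{Q_n}$ other than $\Phi_0$ commutes with $X_n$, so $i[H_{Q_n},X_n]=j$. By \eqref{settleeq}, Lemma~\ref{cob} applies with $\kappa_n=n5^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $A_\infty^n(Z_x)$ is a function of $H_{Q_n}$, each normalized eigenvector $\psi$ of $H_{Q_n}$ is an eigenvector of $A_\infty^n(Z_x)$, with eigenvalue $(\psi,Z_x\psi)$. The normalized sum in \eqref{memory} thus equals
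\[
\tr\bigl(A^n_\infty(Z_x)^2\bigr)=\tr\bigl(Z_xA^n_\infty(Z_x)\bigr).
\]
Letting $n\to\infty$ and using Theorem~\ref{main}(i) gives both equalities in \eqref{memory}. The value is positive because $\overline Z_x\ne0$ and $\tr$ is faithful on $\A$.

For (ii), let $\delta=\sup_n\|A^n_\infty(Z_0)-Z_0\|$. The eigenvalues of $A^n_\infty(Z_0)$ lie within $\delta$ of $\pm1$, so it suffices to make $\langle\delta\rangle\le\varepsilon^2$. The hypothesis gives $\|A_T^n(Z_0)-Z_0\|\le\gamma T$. Taking $T=\gamma^{-2/3}$ in \eqref{avg} and using \eqref{meanchi}, we get
\[
\bigl\langle\|A^n_\infty(Z_0)-Z_0\|\bigr\rangle\le(1+\sqrt{8\rho})\,4^n\gamma^{1/3}.
\]
Use this for $n\le m$, and use \eqref{tail} for $n\ge m$. Then
\[
\langle\delta\rangle\le(1+\sqrt{8\rho})\,4^{m+1}\gamma^{1/3}+2\bigl\langle e^{-M_m/4}\bigr\rangle+2\prob(\ell_0>m).
\]
Choose first $m$ large and then $\gamma$ small.
\end{proof}

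\section{Proof of Theorem~\ref{complete}}\label{sec4}

Under (T$'$) the barriers are so high that a doubly exponential bound on level spacings is enough. Such a bound follows from the discriminant. Discriminants were used to bound level spacings of one-particle operators in \cite{IM16}.

\begin{proposition}\label{gap}
Assume (D), and let $n\ge n_0(J)$. Outside an event of probability at most $\rho e^{-n}$, the following holds for every interval $I\subset Q_n$ and every $B\subset I$: the eigenvalues of $H_I^B$ are simple and at least $g_n=\exp(-e^{3n})$ apart.
\end{proposition}

\subsection{The diagonalization}

\begin{proof}[Proof of Theorem~\ref{complete}]
We work on the almost sure event that $(\log M_n(x))/n\to\infty$ and that the conclusion of Proposition~\ref{gap} holds in $x+Q_n$ for large $n$, for every $x$. For $k\ge1$ let
\[
B_k=\{b\in\Z:\Gamma_b\ge\exp(e^k)\}.
\]
These sets decrease to the empty set. Each is unbounded in both directions and contains no two neighboring sites. A \emph{$k$-block} is an interval $I=[a,b]$ whose endpoints are consecutive points of $B_k$. Call a unitary $U\in\A_I$ \emph{admissible} if it commutes with $Z_a$ and $Z_b$, and $U^*H_I^{\{a,b\}}U$ is diagonal in the joint eigenbasis of the $Z_y$. Admissible unitaries exist, since we can diagonalize separately for each value of $(Z_a,Z_b)$.

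We choose admissible unitaries $U_{k,I}$ by induction on $k$, arbitrarily for $k=1$. Those of distinct $k$-blocks commute. For a $(k+1)$-block $I$, let $V_{k,I}$ be the product of the $U_{k,I'}$ over the $k$-blocks $I'\subset I$. It diagonalizes $H_I^{B_k\cap I}$. Let $U_{k+1,I}$ be an admissible unitary closest to $V_{k,I}$ in norm. Conjugation by $\prod_IU_{k,I}$ defines an automorphism $\Theta_k$ of $\A$, because only finitely many factors act on a local operator.

For large $k$, the origin is interior to a $k$-block $I_k$. Put $n=\lfloor k/4\rfloor$. For large $k$ we have $M_n\ge e^{k+1}$, and hence $I_{k+1}\subset Q_n$. Write $I=I_{k+1}=[a,b]$. We claim that, for large $k$,
\begin{equation}\label{close}
\|U_{k+1,I}-V_{k,I}\|\le\exp(-e^k/2).
\end{equation}
Apply Lemma~\ref{SW} to $H_I^{\{a,b\}}$ and the points of $B_k$ interior to $I$. Here $\eta\le(2n+1)\exp(-e^k)$, which is much smaller than $g_n\ge\exp(-e^{3k/4})$. Let $P_j$ and $\widetilde P_j$ be the eigenprojections of $H_I^{\{a,b\}}$ and $H_I^{B_k\cap I}$, in increasing order of the eigenvalues. Integrating the resolvent identity over circles of radius $g_n/2$ gives $\|P_j-\widetilde P_j\|\le C\eta/g_n$. Thus $Y=\sum_jP_j\widetilde P_j$ satisfies
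\[
\|Y-1\|\le C\,2^{2n+1}\eta/g_n,\qquad Y\widetilde P_j=P_jY,
\]
and it commutes with $Z_a$ and $Z_b$. The unitary $Y|Y|^{-1}$ has the same three properties, with a larger $C$. So $Y|Y|^{-1}V_{k,I}$ is admissible, and \eqref{close} follows.

Let $O$ be local. For large $k$ its support is interior to $I_k$. Then $\Theta_k(O)=V_{k,I}OV_{k,I}^*$, while $\Theta_{k+1}(O)=U_{k+1,I}OU_{k+1,I}^*$, and similarly for the inverses. Hence
\begin{equation}\label{Theta}
\|\Theta^{\pm1}_{k+1}(O)-\Theta_k^{\pm1}(O)\|\le2\exp(-e^k/2)\|O\|.
\end{equation}
Both sequences converge strongly on $\A$. Since they consist of isometries, the limits are mutually inverse automorphisms $\Theta^{\pm1}$.

If $O\in\A_{\{0\}}$, then $\Theta_{4n}^{\pm1}(O)\in\A_{Q_n}$ for large $n$. Summing \eqref{Theta} over $k\ge4n$ proves (ii) for $x=0$. The construction does not single out the origin, so the same argument applies at every $x$. The threshold $\ell'_x$ depends only on $J$, on the variables $\Gamma_{x+y}$, $y\in\Z$, and on the last failure of Proposition~\ref{gap} around $x$. This gives the uniform tightness.

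For (i), note that for large $k$ the operator $\Theta_k(Z_x)$ commutes with the Hamiltonian frozen at the two ends of $I_k$, in any larger volume. By Lemma~\ref{SW},
\[
\|\alpha_t(\Theta_k(Z_x))-\Theta_k(Z_x)\|\le C(1+|t|)\exp(-e^k).
\]
Thus $\Theta(Z_x)$ is conserved. Conversely, for any local $O$ and large $n$, the Hilbert-Schmidt norm gives
\begin{equation}\label{gapavg}
\|A_T^n(O)-A^n_\infty(O)\|\le2^{n+2}\|O\|/(g_nT).
\end{equation}
The sequence $\kappa_n=\exp(3e^{3n})$ is moderate, so Lemma~\ref{patch} applies to all local operators. Their time averages commute, because $H_{Q_n}$ has simple spectrum. By density, $\lim_TA_T(O)$ exists for every $O\in\A$, and all these limits commute. A conserved element equals its own time average. Hence the conserved elements form a commutative algebra containing the $\Theta(Z_x)$. The $Z_x$ generate a maximal commutative subalgebra of $\A$, and therefore so do the $\Theta(Z_x)$. This proves (i).

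Finally, the energy current is $j=i[H_{Q_n},X_n]$ with $X_n=H_{[1,n]}$ and $n\ge2$. In the eigenbasis of $H_{Q_n}$, each off-diagonal entry of $X_n$ is at most $1/g_n$ times that of $j$ in modulus. So \eqref{gapavg} holds for $X_n$, with $\|j\|/g_n$ in place of $\|O\|$. Lemma~\ref{cob} applies with the same $\kappa_n$.
\end{proof}

\subsection{The level spacing}

\begin{proof}[Proof of Proposition~\ref{gap}]
Fix $I$ and $B$, label the sites of $I$ by $1,\dots,m$, and put $N=2^m$ and $R=Jm+1$. Let $g$ be the smallest spacing of $H_I^B$, with $g=0$ if there is a multiple eigenvalue. Let $\Delta(\xi)$ be the product of the squared differences over all pairs of eigenvalues. This is a polynomial in $\xi$ of degree at most $N^2$. We compare it with its value at the complex field $\xi+v$, where $v(x)=iR2^x$.

At $\xi+v$, the field term is diagonal with entries $d_\sigma=\sum_x(\xi(x)+v(x))\sigma_x$, where $\sigma\in\{\pm1\}^m$. Their imaginary parts are at least $4R$ apart, and the interaction has norm less than $R$. Switching the interaction on continuously shows that each disc of radius $R$ about a $d_\sigma$ contains exactly one eigenvalue. The eigenvalues labeled $\sigma$ and $\sigma'$ thus differ by at least $\frac12|d_\sigma-d_{\sigma'}|\ge1$.

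At the real field $\xi$, Weyl's inequality lets us label the eigenvalues so that each is within $R$ of $\operatorname{Re}d_\sigma$. Those labeled $\sigma$ and $\sigma'$ then differ by at most $\frac32|d_\sigma-d_{\sigma'}|$. Comparing the two products pair by pair, we find that $\Delta(\xi+v)\ne0$ and
\begin{equation}\label{disc1}
|\Delta(\xi)|\le g^2\,3^{N^2}|\Delta(\xi+v)|.
\end{equation}

Now pass from $\xi$ to $\xi+v$ one coordinate at a time. At step $x$, regard $\Delta$ as a polynomial $q$ in the $x$-th coordinate. Its coefficients are independent of $\xi(x)$. If $q\not\equiv0$, then with conditional probability at least $1-2\rho N^2e^{-10n}$ the point $\xi(x)$ is at distance at least $e^{-10n}$ from all roots. In that case, factoring $q$ gives
\[
|q(\xi(x)+v(x))|\le(1+RNe^{10n})^{N^2}|q(\xi(x))|.
\]
This inequality is trivial if $q\equiv0$. Multiplying over the $m$ steps and using \eqref{disc1}, we obtain
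\[
g^2\ge3^{-N^2}(1+RNe^{10n})^{-mN^2}
\]
with probability at least $1-2\rho mN^2e^{-10n}$. Since $m\le2n+1$, it follows that $\log(1/g)\le Cn^216^n\le e^{3n}$ for large $n$. There are at most $(2n+1)^22^{2n+1}$ pairs $(I,B)$. The total probability of failure is therefore at most $16\rho(2n+1)^364^ne^{-10n}$, which is below $\rho e^{-n}$ for large $n$.
\end{proof}

\begin{thebibliography}{CKVA15}

\bibitem[B25]{B25} C.~L. Baldwin, \emph{Subballistic operator growth in spin chains with heavy-tailed random fields}, Phys. Rev. B \textbf{111} (2025).

\bibitem[BK01]{BK01} M.~Biskup and W.~K\"onig, \emph{Screening effect due to heavy lower tails in one-dimensional parabolic Anderson model}, J. Stat. Phys. \textbf{102} (2001), 1253--1270.

\bibitem[CKVA15]{CKVA15} A.~Chandran, I.~H. Kim, G.~Vidal and D.~A. Abanin, \emph{Constructing local integrals of motion in the many-body localized phase}, Phys. Rev. B \textbf{91} (2015), 085425.

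\bibitem[DGHP24]{DGHP24} W.~De Roeck, L.~Giacomin, F.~Huveneers and O.~Pro\'sniak, \emph{Absence of normal heat conduction in strongly disordered interacting quantum chains}, arXiv:2408.04338.

\bibitem[EK26]{EK26} A.~Elgart and A.~Klein, \emph{Many-body localization for the random XXZ spin chain in fixed energy intervals}, arXiv:2602.01441.

\bibitem[HSS12]{HSS12} E.~Hamza, R.~Sims and G.~Stolz, \emph{Dynamical localization in disordered quantum spin systems}, Commun. Math. Phys. \textbf{315} (2012), 215--239.

\bibitem[HNO14]{HNO14} D.~A. Huse, R.~Nandkishore and V.~Oganesyan, \emph{Phenomenology of fully many-body-localized systems}, Phys. Rev. B \textbf{90} (2014), 174202.

\bibitem[H26]{H26} F.~Huveneers, \emph{Many-body localization: an introduction for mathematicians}, arXiv:2609.39462.

\bibitem[I16]{I16} J.~Z. Imbrie, \emph{On many-body localization for quantum spin chains}, J. Stat. Phys. \textbf{163} (2016), 998--1048.

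\bibitem[IM16]{IM16} J.~Z. Imbrie and R.~Mavi, \emph{Level spacing for non-monotone Anderson models}, J. Stat. Phys. \textbf{162} (2016), 1451--1484.

\bibitem[GMN22]{GMN22} M.~Gebert, A.~Moon and B.~Nachtergaele, \emph{A Lieb-Robinson bound for quantum spin chains with strong on-site impurities}, Rev. Math. Phys. \textbf{34} (2022), 2250007.

\bibitem[K76]{K76} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[NR21]{NR21} B.~Nachtergaele and J.~Reschke, \emph{Slow propagation in some disordered quantum spin chains}, J. Stat. Phys. \textbf{182} (2021), 12.

\bibitem[SS26]{SS26} A.~Scardicchio and S.~L. Sondhi, \emph{On rare nonresonant regions and subdiffusive transport in an interacting disordered quantum chain}, arXiv:2609.13834.

\bibitem[SPA13]{SPA13} M.~Serbyn, Z.~Papi\'c and D.~A. Abanin, \emph{Local conservation laws and the structure of the many-body localized states}, Phys. Rev. Lett. \textbf{111} (2013), 127201.

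\bibitem[SS89]{SS89} B.~Simon and T.~Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Commun. Math. Phys. \textbf{125} (1989), 113--125.

\end{thebibliography}

\end{document}
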